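\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\FJ}{\mathfrak{FJ}}

\title[The Farrell--Jones conjecture via the Satake compactification]{The Farrell--Jones conjecture for $S$-arithmetic groups via the Satake compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18F25, 19A31, 19B28, 19G24}

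\begin{document}

\begin{abstract}
I give a short proof of R\"uping's theorem that $\GL_n(\IQ)$ and $\GL_n(F(t))$, for a finite field $F$, satisfy the $K$- and $L$-theoretic Farrell--Jones conjecture with coefficients and finite wreath products. The proof uses the action on a compactified space of norms, and one argument covers both fields. The geodesic flow of a CAT(0) space, homotopy actions and the canonical filtration of a lattice do not enter the construction.
\end{abstract}

\maketitle

\section{Introduction}

The Farrell--Jones conjecture describes the algebraic $K$- and $L$-theory of a group ring in terms of the virtually cyclic subgroups. The conjectures of Borel and Novikov are among its consequences. R\"uping \cite{Rup} proved it for $\GL_n(\IQ)$ and for $\GL_n(F(t))$ with $F$ a finite field, and hence for all $S$-arithmetic groups. This paper gives a simpler proof of his theorem (Theorem~\ref{thm:main}), in the same strong form: with coefficients in additive categories and with finite wreath products.

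R\"uping's proof extends the one for $\GL_n(\IZ)$ by Bartels, L\"uck, Reich and R\"uping \cite{BLRR}. It uses homotopy actions on large balls in a CAT(0) space \cite{BL-Borel,Weg-CAT}, the flow space of generalized geodesics \cite{BL-flow}, and long thin covers of that space \cite{BLR-cover,MR}. To cover the part at infinity, it develops Grayson's canonical filtration \cite{Gra} over $\IZ$, over $F[t]$ and over their localizations. The long thin covers were later simplified by Kasprowski and R\"uping \cite{KR}. I know of no proof that changes the other steps; see \cite[Section~4]{Bar-ICM} for a survey.

I keep the outline of that proof, including the induction on $n$, and make two changes.

First, I use the ordinary action of the group on the maximal Satake compactification of the space of norms. A point of this compactification is a flag with a norm, up to scaling, on each graded piece. Two splittings of the flag differ by a unipotent matrix, and rescaling the summands moves this matrix close to the identity. This computation (Lemma~\ref{lem:contract}) takes the place of the CAT(0) flow estimates and makes homotopy actions unnecessary.

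Second, the cover at infinity comes from the pigeonhole principle, applied to the spans of the short vectors of a lattice (Proposition~\ref{prop:infinity}). This takes the place of the canonical filtration and of all estimates for it.

Several ingredients are old. Contracting by a flow and pulling back a long thin cover is the method of Farrell and Jones \cite{FJ}. The compactification is due to Satake \cite{Sat} and, for buildings, to Landvogt \cite{Lan}; see \cite{Ner} for its description by flags in the real case. Lemma~\ref{lem:mahler} is classical geometry of numbers, going back to Minkowski and Mahler. Lemma~\ref{lem:long} is the packing argument of \cite{KR}, suggested by Sauer, in the form given by Bartels \cite[Section~1]{Bar-coarse}. I prove what is needed of all these. About the conjecture itself I quote only its inheritance properties, the solvable case, and the criterion for actions on Euclidean retracts. The proof in \cite{Rup} also rests on the first two, and on a more general form of the third.

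\tableofcontents

\section{Axiomatic setting}

By the \emph{conjecture} I mean the $K$- and $L$-theoretic Farrell--Jones conjecture with coefficients in additive categories, in all degrees \cite[Definitions~0.1 and~0.2]{BLRR}. Let $\FJ$ be the class of groups $\Gamma$ such that $\Gamma\wr\Sigma$ satisfies the conjecture for every finite group $\Sigma$.

\begin{theorem}\label{thm:inherit}
\begin{enumerate}
\item Solvable groups lie in $\FJ$.
\item The class $\FJ$ is closed under subgroups, finite products, overgroups of finite index and directed unions.
\item Let $f\colon\Gamma\to\Gamma'$ be a homomorphism. If $\Gamma'$ and the preimages of all its cyclic subgroups lie in $\FJ$, then so does $\Gamma$.
\item If a group satisfies the conjecture relative to the family of its subgroups that lie in $\FJ$, then it satisfies the conjecture.
\end{enumerate}
\end{theorem}

Part (1) is Wegner's theorem \cite[Theorem~1.1]{Weg-sol}. The other parts are the standard inheritance properties and the transitivity principle; see \cite{BEL,BFL,BR} and \cite[Remark~6.2]{BLRR}.

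A compact \emph{Euclidean retract} is a compact, metrizable, contractible, finite-dimensional ANR. Finite products of such spaces are again of this kind. The following criterion comes from \cite{BLR,BL-Borel}. It is stated in this form in \cite[Theorem~2.6]{Bar-ICM}; for both theories see \cite[Theorem~4.3]{Bar-coarse} together with \cite[Proposition~4.5]{GWY}.

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ act on a compact Euclidean retract $\Delta$, and let $\calf$ be a family of subgroups closed under overgroups of finite index. Suppose there is an $N$ with the following property. For every finite $T\subset\Gamma$ and every $\varepsilon>0$ there are a $\Gamma$-set $E$ with stabilizers in $\calf$ and a continuous map $f\colon\Delta\to\ell^1(E)$ such that
\begin{enumerate}
\item each $f(z)$ is a probability measure supported on at most $N$ points;
\item $\|f(\gamma z)-\gamma f(z)\|_1\le\varepsilon$ for all $\gamma\in T$ and $z\in\Delta$.
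\end{enumerate}
Then $\Gamma$ satisfies the conjecture relative to $\calf$.
\end{theorem}

It is more convenient to construct open sets than maps.

\begin{definition}
Let $\calf$ be a family of subgroups of $\Gamma$. An \emph{$\calf$-system} on a $\Gamma$-space is a collection $(U_a)_{a\in E}$ of open subsets, indexed by a $\Gamma$-set $E$ with stabilizers in $\calf$.
\begin{itemize}
\item It has \emph{order} at most $N$ if each point lies in $U_a$ for at most $N$ indices $a$.
\item It is \emph{equivariant} if $\gamma U_a=U_{\gamma a}$ for all $\gamma$ and $a$.
\item For finite $T\subset\Gamma$, it is \emph{$T$-wide at $z$} if there is an $a$ with $\gamma z\in U_{\gamma a}$ for all $\gamma\in T$. It is \emph{$T$-wide} if this holds at every point.
\end{itemize}
\end{definition}

The set of points at which a system is $T$-wide is open. The union of two systems is indexed by the disjoint union of their index sets, and its order is at most the sum of their orders. Below, the distance to the empty set is $\infty$.

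\begin{proposition}\label{prop:axiom}
Let $\Gamma$ act on a compact Euclidean retract $\Delta$, and let $\calf\subset\FJ$. Suppose there is an $N$ such that for every finite $T\subset\Gamma$ there is a $T$-wide $\calf$-system on $\Delta$ of order at most $N$. Then $\Gamma\in\FJ$.
\end{proposition}

\begin{proof}
We may take for $\calf$ all subgroups that lie in $\FJ$. Let $\Sigma$ be finite. The group $\Gamma\wr\Sigma$ acts on $\Delta^\Sigma$ and on $E^\Sigma$. If $(U_a)_{a\in E}$ is $T$-wide, then the products $\prod_{\sigma\in\Sigma}U_{a_\sigma}$ form a $(T^\Sigma\cdot\Sigma)$-wide system of order at most $N^{|\Sigma|}$. The stabilizer of $(a_\sigma)$ contains $\prod_\sigma\Gamma_{a_\sigma}$ with finite index, so it lies in $\FJ$. Thus the hypothesis passes to $\Gamma\wr\Sigma$. By Theorem~\ref{thm:inherit}(4) it now suffices to show that the hypothesis yields the maps of Theorem~\ref{thm:criterion}.

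Assume $1\in T=T^{-1}$, and take a $T^m$-wide system. Put
\[
\varphi_a(z)=\min\{1,\ \eta^{-1}\dist(z,\Delta\setminus U_a)\},\qquad
\psi_j(a,z)=\min_{\gamma\in T^j}\varphi_{\gamma a}(\gamma z).
\]
By compactness we can choose $\eta>0$ so small that every $z$ has an $a$ with $\psi_m(a,z)=1$. Let $f(z)(a)=\sum_{j=1}^m\psi_j(a,z)$. Then $f(z)$ is supported on at most $N$ points, has mass at least $m$, and is continuous in $z$. For $\gamma\in T$ we have $\psi_j(\gamma a,\gamma z)\le\psi_{j-1}(a,z)$. Hence $f(\gamma z)(\gamma a)\le f(z)(a)+1$, and by symmetry $\|f(\gamma z)-\gamma f(z)\|_1\le 2N$. After dividing $f$ by its mass, the error is at most $4N/m$.
\end{proof}

\section{Norms and volume}

\begin{convention}\label{conv}
Let
\begin{itemize}
\item $Q$ be $\IQ$, or $F(t)$ for a finite field $F$;
\item $S$ be a finite set of places of $Q$ containing the place $\infty$, which is the real place or the degree valuation;
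\item $Q_v$ be the completion at $v$, with its normalized absolute value $|\cdot|_v$;
\item $\calo$ be obtained from $\IZ$ or $F[t]$ by inverting the primes in $S$;
\item $\Gamma=\GL_n(\calo)$ and $G=\prod_{v\in S}\GL_n(Q_v)$;
\item $\calf$ be the family of subgroups of $\Gamma$ that are virtually solvable or preserve a proper nonzero subspace of $Q^n$.
\end{itemize}
\end{convention}

The ring $\calo$ is a principal ideal domain and is discrete in $\prod_{v\in S}Q_v$. So $\Gamma$ is a countable discrete subgroup of $G$. Units of $\calo$ satisfy $\prod_{v\in S}|c|_v=1$. We also use the following.
\begin{enumerate}
\item[(O1)] Every element of $\prod_{v\in S}Q_v$ is congruent modulo $\calo$ to one of absolute value at most $1$ at all $v\in S$. (Subtract the principal parts at the primes in $S$, and then an element of $\IZ$ or $F[t]$.)
\item[(O2)] Every nonzero element of $\calo$ is a unit times an element of absolute value at least $1$ at all $v\in S$. (Remove its prime factors in $S$.)
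\end{enumerate}

A \emph{norm} on a finite-dimensional $Q_v$-vector space means a Euclidean norm if $Q_v=\IR$, and a real-valued ultrametric norm otherwise. A decomposition $\bigoplus V_l$ is \emph{orthogonal} for $p$ if $p(\sum x_l)$ equals $(\sum p(x_l)^2)^{1/2}$, respectively $\max p(x_l)$, for $x_l\in V_l$. Write $e_1,\dots,e_n$ for the standard basis and $\|\cdot\|$ for the norm that makes it orthonormal. Write $\|u\|_p$ for the operator norm of a matrix $u$ with respect to $p$.

Let $X_v$ be the space of norms on $Q_v^n$, with the action $(gp)(x)=p(g^{-1}x)$ and the metric $d(p,p')=\sup_{x\ne0}|\log p(x)-\log p'(x)|$. The following facts are linear algebra for $\IR$; for the other fields see \cite{GI,RTW}.
\begin{enumerate}
\item[(N1)] Any two norms have a common orthogonal basis.
\item[(N2)] A norm $p$ induces a norm $\Lambda^jp$ on the $j$-th exterior power. For every $p$-orthogonal basis $(b_i)$, the wedges $b_{i_1}\wedge\dots\wedge b_{i_j}$ form an orthogonal basis with norms $p(b_{i_1})\cdots p(b_{i_j})$.
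\item[(N3)] The metric space $X_v$ is proper, and $\GL_n(Q_v)$ acts on it continuously, properly and isometrically. It is a finite-dimensional, locally finite polyhedron: an open convex cone, or the product of $\IR$ with the Bruhat--Tits building.
\end{enumerate}
The \emph{volume} of $p\in X_v$ is $\vol(p)=\Lambda^np(e_1\wedge\dots\wedge e_n)$. We have Hadamard's inequality
\begin{equation}\label{eq:hadamard}
|\det(x_1,\dots,x_n)|_v\,\vol(p)\le p(x_1)\cdots p(x_n),
\end{equation}
with equality for orthogonal bases.

Put $X=\prod_{v\in S}X_v$, with the maximum metric. The group $\Gamma$ acts properly on $X$. Call $p=(p_v)\in X$ \emph{unimodular} if $\vol(p_v)=1$ for all $v$.

\section{Covers at infinity}

For $p\in X$ and $\rho>0$, let $W_\rho(p)\subset Q^n$ be the span of the vectors $x\in\calo^n$ with $p_v(x)\le\rho$ for all $v\in S$. Note that $W_\rho(\gamma p)=\gamma W_\rho(p)$ for $\gamma\in\Gamma$.

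\begin{lemma}\label{lem:mahler}
\begin{enumerate}
\item There is a $\rho_0$ with $W_{\rho_0}(p)\ne0$ for all unimodular $p$.
\item For each $\rho$ there is a compact $C\subset X$ such that every unimodular $p$ with $W_\rho(p)=Q^n$ lies in $\Gamma C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the set of $(x_v)\in\prod_vQ_v^n$ with $p_v(x_v)\le\rho$ for all $v$. Computing in orthogonal bases shows that its Haar measure is at least $c\rho^{n|S|}$, with $c>0$ independent of the unimodular $p$. By (O1), the lattice $\calo^n$ has finite covolume. So once $\rho$ exceeds a constant, two distinct points of this set differ by an element of $\calo^n$. This element has norm at most $2\rho$ at every $v$.

(2) Choose linearly independent $x_1,\dots,x_n\in\calo^n$ with $p_v(x_i)\le\rho$. Since $\calo$ is a principal ideal domain, $\calo^n$ has a basis $b_i=\sum_{l\le i}c_{il}x_l$ with $c_{il}\in Q$ and $c_{ii}^{-1}\in\calo$. Multiply $b_i$ by a unit and then subtract $\calo$-multiples of $x_1,\dots,x_{i-1}$. By (O2) and (O1) we can achieve $|c_{il}|_v\le1$ for all $l$ and $v$. Then $p_v(b_i)\le n\rho$.

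Let $\gamma\in\Gamma$ have columns $b_i$, and put $p'=\gamma^{-1}p$. Then $p'_v(e_i)\le n\rho$, which bounds $p'_v$ from above. The volumes $\vol(p'_v)=|\det\gamma|_v$ are at most $(n\rho)^n$ and have product $1$, so they are bounded below. Apply \eqref{eq:hadamard} to the standard basis with $e_i$ replaced by $x=\sum\xi_le_l$. This gives $|\xi_i|_v\vol(p'_v)\le(n\rho)^{n-1}p'_v(x)$, which bounds $p'_v$ from below. So $p'$ lies in a bounded subset of $X$ that depends only on $\rho$.
\end{proof}

\begin{proposition}\label{prop:infinity}
For every $\beta>0$ there are a compact set $C\subset X$ and an equivariant $\calf$-system on $X$ of order at most $n$ with the following property. For each unimodular $p\notin\Gamma C$, the open $\beta$-ball around $p$ lies in a member of the system.
\end{proposition}

\begin{proof}
Put $\rho_j=\rho_0e^{j\beta}$, and take $C$ from Lemma~\ref{lem:mahler}(2) for $\rho_{2n}$. For odd $j<2n$ and a proper nonzero subspace $W\subset Q^n$, let $U_{j,W}$ be the interior of $\{p\mid W_{\rho_j}(p)=W\}$. For fixed $j$ these sets are disjoint. So they form an equivariant $\calf$-system of order at most $n$.

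Let $p\notin\Gamma C$ be unimodular. The $n+1$ subspaces
\[
W_{\rho_0}(p)\subset W_{\rho_2}(p)\subset\dots\subset W_{\rho_{2n}}(p)
\]
are all proper and nonzero. Hence $W_{\rho_{j-1}}(p)=W_{\rho_{j+1}}(p)=:W$ for some odd $j$. If $d(p,p')<\beta$, then $W_{\rho_j}(p')$ lies between these two spaces and so equals $W$. Thus the ball lies in $U_{j,W}$.
\end{proof}

\section{Spaces with actions of general linear groups}

\subsection{$\GL_n(\calo)$ acts on spaces of split norms}

A \emph{split norm} on $Q_v^n$ is a tuple $y=(p,V_1,\dots,V_r)$, where $p\in X_v$ and $Q_v^n=\bigoplus V_l$ is a $p$-orthogonal decomposition into nonzero subspaces. Put $V_{\le l}=V_1\oplus\dots\oplus V_l$. The \emph{type} of $y$ is the set $\{\dim V_{\le l}\mid 1\le l<r\}$.

A \emph{graded norm} is a flag in $Q_v^n$ together with a norm, up to scaling, on each successive quotient. A split norm $y$ determines a graded norm $\gr(y)$: take the flag $(V_{\le l})$ and the restrictions of $p$ to $V_l\cong V_{\le l}/V_{\le l-1}$.

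Fix a type for each $v\in S$, with $r_v$ summands, and let $Y$ be the product over $v$ of the sets of split norms of that type. We topologize $Y$ using the norms and the projections $\pi_l$ onto the summands. It is a separable, metrizable, finite-dimensional $G$-space. The map $Y\to X$ is proper, because $\|\pi_l\|_p\le1$ and orthogonality is a closed condition. We pull back the distance $d$ and the word ``unimodular'' along this map, and we apply $\gr$ place by place.

Let $A=\prod_v\IR^{r_v}$, with the maximum norm. For $\tau\in A$, let $\Phi_\tau\colon Y\to Y$ multiply the norm on the $l$-th summand at $v$ by $e^{\tau_{v,l}}$. This flow commutes with $G$, and $d(\Phi_\tau y,y)=|\tau|$. For $y\in Y$ with underlying norms $p_v$, put
\[
B_{\alpha,\delta}(y)=\{u\Phi_\tau y\mid |\tau|\le\alpha,\ u\in G,\ \|u_v-1\|_{p_v}\le\delta\text{ for all }v\}.
\]
Then $\gamma B_{\alpha,\delta}(y)=B_{\alpha,\delta}(\gamma y)$.

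\begin{lemma}[Contraction]\label{lem:contract}
For every compact $L\subset Y$ there is an $\alpha>0$ with the following property. For each $\delta>0$ there is a $\theta\in A$ such that $\Phi_\theta$ preserves the volume at each place and
\[
\Phi_\theta y'\in B_{\alpha,\delta}(\Phi_\theta y)\qquad\text{for all }y,y'\in L\text{ with }\gr(y)=\gr(y').
\]
\end{lemma}

\begin{proof}
We work at one place. Let $y=(p,V_1,\dots,V_r)$ and $y'=(p',V'_1,\dots,V'_r)$, and put $u=\sum_l\pi'_l\pi_l$. Since the two flags agree, $uV_l=V'_l$ and $(u-1)V_l\subset V_{\le l-1}$. Since the graded norms agree, $y'=u\Phi_\tau y$ for some $\tau$. Both $\|u-1\|_p$ and $|\tau|=d(y',uy)$ are bounded by a constant $\alpha$ that depends only on $L$.

Put $\theta_l=ml-c$, where $m>0$ and $c$ is chosen so that $\sum_l\theta_l\dim V_l=0$. Then $\Phi_\theta$ preserves volume. Let $\tilde p$ be the norm of $\Phi_\theta y$. On $V_1$ the map $u-1$ vanishes. For $x\in V_l$ with $l>1$ we have
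\[
\tilde p((u-1)x)\le e^{\theta_{l-1}}p((u-1)x)\le e^{\theta_{l-1}}\alpha\,p(x)=\alpha e^{-m}\tilde p(x).
\]
So $\|u-1\|_{\tilde p}\le n\alpha e^{-m}$, which is at most $\delta$ for large $m$. Finally, $\Phi_\theta y'=u\Phi_\tau\Phi_\theta y$.
\end{proof}

Let $q\colon Y\to Z=Y/A$ be the orbit map; it is open. The numbers $\log\max_{\|x\|=1}p(\pi_lx)$ define a continuous $A$-equivariant map $Y\to A$. Hence $Y\cong Z\times A$, and $Z$ is separable, metrizable and finite-dimensional.

The stabilizer in $\Gamma$ of a point $q(y)$ acts on the orbit of $y$ by translations. This gives a homomorphism to $A$, whose kernel is finite by properness. The centralizer of the kernel has finite index and is nilpotent. So the stabilizer lies in $\calf$.

We need two facts about the dimension of separable metrizable spaces \cite[Section~1.5]{Eng}. A countable union of closed subsets of dimension at most $m$ has dimension at most $m$. If $Z'\subset Z$ has dimension at most $m\ge0$, then every point of $Z$ has arbitrarily small open neighbourhoods $O$ with $\dim(Z'\cap\partial O)\le m-1$. Dimension $-1$ means empty.

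\begin{lemma}[Long covers]\label{lem:long}
For every $\alpha>0$ and every compact $C\subset Y$ there is an equivariant $\calf$-system on $Y$ of order at most $(\dim Z+1)\,14^{\dim A}$ such that, for each $y\in C$, the set $\{\Phi_\tau y\mid|\tau|\le\alpha\}$ lies in a member.
\end{lemma}

\begin{proof}
Put $R=\max(\alpha,4)$. Let $Z'\subset Z$ be $\Gamma$-invariant of dimension at most $m\ge0$. We construct a $\Gamma$-invariant $Z''\subset Z'$ of dimension at most $m-1$ and a system of order at most $14^{\dim A}$ that works for all $y\in C$ with $q(y)\in Z'\setminus Z''$. Starting from $Z'=Z$ and doing this $\dim Z+1$ times proves the lemma.

For $x\in C$ choose an open neighbourhood $O$ of $q(x)$ such that
\begin{enumerate}
\item[(a)] $O\subset q(\{y\mid d(y,x)<1\})$;
\item[(b)] if $\gamma\in\Gamma$ satisfies $d(\gamma x,x)<6R$ and $\gamma O\cap O\ne\emptyset$, then $\gamma$ fixes $q(x)$;
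\item[(c)] $\dim(Z'\cap\partial O)\le m-1$.
\end{enumerate}
This is possible because only finitely many $\gamma$ satisfy $d(\gamma x,x)<6R$. By compactness there are finitely many such pairs $(x_i,O_i)$, $i=1,2,\dots$, for which the sets $\{y\mid q(y)\in O_i,\ d(y,x_i)<1\}$ cover $C$. Let $Z''=Z'\cap\bigcup_{\gamma,i}\gamma\,\partial O_i$. It has dimension at most $m-1$.

Define inductively
\[
D_i=O_i\setminus\bigcup\{\gamma\overline{D_j}\mid j<i,\ \gamma\in\Gamma,\ d(\gamma x_j,x_i)\le R\}.
\]
The union is finite. So $D_i$ is open, and by induction $\partial D_i\subset\bigcup_{\gamma,j}\gamma\,\partial O_j$. Put
\[
U_i=\{y\mid q(y)\in D_i,\ d(y,x_i)<3R\},
\]
and let $\Gamma_i\in\calf$ be the stabilizer of $q(x_i)$. Our system is indexed by $\coprod_i\Gamma/\Gamma_i$. Its member for the coset $\gamma\Gamma_i$ is the set $\gamma\Gamma_iU_i$.

\emph{Length.} Let $y\in C$ with $q(y)\in Z'\setminus Z''$. Choose $i$ with $q(y)\in O_i$ and $d(y,x_i)<1$. The point $q(y)$ lies on no translate of any $\partial D_j$. So $q(y)\in\gamma D_j$ for some $j\le i$ and some $\gamma$ with $d(\gamma x_j,x_i)\le R$. For $|\tau|\le R$ we get $d(\Phi_\tau y,\gamma x_j)<2R+1$, and therefore $\Phi_\tau y\in\gamma U_j$.

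\emph{Order.} Fix $y\in Y$. By (b), for each $i$ the elements $\gamma$ with $y\in\gamma U_i$ lie in a single coset of $\Gamma_i$. So it remains to bound the number of $i$ for which $y\in\gamma_iU_i$ with some $\gamma_i$. For two such indices $j<i$ we have $q(y)\in\gamma_iD_i\cap\gamma_jD_j$. The definition of $D_i$ then gives $d(\gamma_ix_i,\gamma_jx_j)>R$. By (a) there are $\tau_i\in A$ with $d(\Phi_{\tau_i}y,\gamma_ix_i)<1$. They satisfy
\[
|\tau_i|<3R+1\le 7R/2,\qquad|\tau_i-\tau_j|>R-2\ge R/2.
\]
A cube of side $7R$ is a union of $14^{\dim A}$ cubes of side $R/2$, and each of these contains at most one $\tau_i$.
\end{proof}

\begin{proposition}[Long thin covers]\label{prop:thin}
There is an $N$ with the following property. For every $\alpha>0$ there are a $\delta>0$ and an equivariant $\calf$-system on $Y$ of order at most $N$ such that, for each unimodular $y$, the set $B_{\alpha,\delta}(y)$ lies in a member.
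\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:infinity} with $\beta=\alpha+1$. Pull the system and the compact set back to $Y$, and call the resulting compact set $C$. If $\delta\le1/2$, all points of $B_{\alpha,\delta}(y)$ have distance at most $\alpha+\log2<\beta$ from $y$. So this system works for all unimodular $y\notin\Gamma C$.

Now add the system that Lemma~\ref{lem:long} gives for $\alpha$ and $C$. For small $\delta$ it works for all $y\in C$, and hence for all $y\in\Gamma C$. Indeed, otherwise there are $y_k\in C$ such that $B_{\alpha,1/k}(y_k)$ lies in no member. We may assume $y_k\to y$. Let $U$ be a member containing $\{\Phi_\tau y\mid|\tau|\le\alpha\}$, and choose points $u_k\Phi_{\tau_k}y_k\in B_{\alpha,1/k}(y_k)\setminus U$. Then $u_k\to1$, so a subsequence of these points converges to some $\Phi_\tau y\in U$. This is impossible, since $U$ is open.
\end{proof}

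\subsection{$\GL_n(Q_v)$ acts on a compact Euclidean retract}

Fix $v$, and let $K_v$ be the compact group of linear isometries of $\|\cdot\|$. For $s\in(0,1]^{n-1}$, let $p_s$ be the norm for which the standard basis is orthogonal and
\[
p_s(e_i)=s_is_{i+1}\cdots s_{n-1}.
\]
By (N1), every norm is a multiple of some $\kappa p_s$ with $\kappa\in K_v$.

Let $P_j$ be the space of nonzero seminorms on $\Lambda^jQ_v^n$ up to scaling. We normalize them to have maximum $1$ on the standard unit sphere, and use the metric of uniform convergence on that sphere. The group $\GL_n(Q_v)$ acts continuously on $P_j$. The map
\[
\iota\colon X_v\to P_1\times\dots\times P_n,\qquad p\mapsto(\Lambda^1p,\dots,\Lambda^np),
\]
is equivariant, and it is continuous by (N1) and (N2). Let $\Delta_v$ be the closure of its image. We write its points as $z=(z^1,\dots,z^n)$.

After normalization, $\Lambda^jp_s$ gives the basis vector $e_J$, for $J=\{i_1<\dots<i_j\}$, the weight
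\begin{equation}\label{eq:weights}
w_J(s)=\prod_{m=1}^j\ \prod_{i_m\le i<n-j+m}s_i.
\end{equation}
This is a monomial in $s$. So $s\mapsto\iota(p_s)$ extends to a continuous map $s\mapsto z_s$ on $[0,1]^{n-1}$, and
\[
K_v\times[0,1]^{n-1}\to\Delta_v,\qquad(\kappa,s)\mapsto\kappa z_s,
\]
is a continuous surjection. In particular $\Delta_v$ is compact, and this surjection is a quotient map.

For $s\in[0,1]^{n-1}$, let $s^+$ be obtained by replacing all zeros by ones. Let $y_s$ be the following split norm. Its norm is the multiple of $p_{s^+}$ of volume one. Its summands are spanned by the blocks obtained by cutting $e_1,\dots,e_n$ after each $e_i$ with $s_i=0$. Thus $y_s$ has type $\{i\mid s_i=0\}$.

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item The point $\kappa z_s$ determines $s$, and $s$ is a continuous function on $\Delta_v$.
\item There is a $\GL_n(Q_v)$-equivariant map $\gr$ from $\Delta_v$ to the set of graded norms with $\gr(\kappa z_s)=\gr(\kappa y_s)$.
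\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $1\le i<n$. By \eqref{eq:weights}, the largest weight of $z_s^{n-i}$ is $1$, for $J=\{i+1,\dots,n\}$, and the second largest is $s_i$. Hence for $z=z_s$
\[
s_i=\min_H\ \max\{z^{n-i}(\omega)\mid\omega\in H,\ \|\omega\|=1\},
\]
where $H$ runs over the hyperplanes of $\Lambda^{n-i}Q_v^n$. The right side is $K_v$-invariant. Continuity follows because the parametrization is a quotient map.

(2) Let $z\in\Delta_v$. For each $i<n$ such that $z^{n-i}$ vanishes on a hyperplane, put
\[
M_i=\{x\in Q_v^n\mid z^{n-i}(x\wedge\omega)=0\text{ for all }\omega\in\Lambda^{n-i-1}Q_v^n\},
\]
and put $M_n=Q_v^n$. We will see that $\dim M_i=i$. On $M_i$ consider the seminorm $x\mapsto z^{n-i+1}(x\wedge\eta)$, where $\eta$ is the wedge of a basis of a complement of $M_i$. This recipe commutes with $\GL_n(Q_v)$. So it suffices to check that for $z=z_s$ and any choice of $\eta$ it produces $\gr(y_s)$.

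By (1), the indices $i<n$ that occur are those with $s_i=0$. For these, $z^{n-i}$ is the absolute value of the coefficient of $e_{i+1}\wedge\dots\wedge e_n$. So $M_i=\langle e_1,\dots,e_i\rangle$. By \eqref{eq:weights}, in $z^{n-i+1}$ every $e_J$ with two indices at most $i$ has weight $0$. Hence $\eta$ enters only through its coefficient of $e_{i+1}\wedge\dots\wedge e_n$, which is nonzero. For $m\le i$ the vector $e_m\wedge e_{i+1}\wedge\dots\wedge e_n$ has weight $s_m\cdots s_{i-1}$; this also holds for $i=n$. So the kernel of our seminorm is the preceding member of the flag, and on the quotient the seminorm is proportional to $p_{s^+}$.
\end{proof}

\begin{proposition}\label{prop:ER}
The space $\Delta_v$ is a compact Euclidean retract.
\end{proposition}

\begin{proof}
For $\lambda\in[0,1]$ write $s\vee\lambda=(\max(s_i,\lambda))_i$. For $\lambda>0$ we claim that
\[
h_\lambda\colon\Delta_v\to X_v,\qquad\kappa z_s\mapsto\kappa p_{s\vee\lambda},
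\]
is well defined. By Lemma~\ref{lem:points}(1), we must show that every $g\in K_v$ fixing $z_s$ fixes $p_{s\vee\lambda}$. Such a $g$ fixes $\gr(y_s)$. So it is block upper triangular, and each diagonal block rescales the restriction of $p_{s^+}$. The scaling factor is $1$, because $g$ lies in a compact group.

If $Q_v=\IR$, then $g$ is orthogonal and hence block diagonal. Each block preserves the eigenspaces of the quadratic form $p_{s^+}^2$. These are spanned by the maximal runs $e_l,\dots,e_m$ with $s_l=\dots=s_{m-1}=1$. On each of them $p_{s\vee\lambda}$ is a multiple of $\|\cdot\|$, so $g$ fixes $p_{s\vee\lambda}$.

In the ultrametric case all entries of $g$ have absolute value at most $1$, and $|g_{ml}|_v\le s_l\cdots s_{m-1}$ for $m>l$. These inequalities persist when $s$ is replaced by $s\vee\lambda$, and then they say that $g$ has operator norm at most $1$ for $p_{s\vee\lambda}$. The same holds for $g^{-1}$. This proves the claim.

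So $H_\lambda(\kappa z_s)=\kappa z_{s\vee\lambda}$ is well defined for $\lambda\in[0,1]$. Both $h_\lambda$ and the homotopy $H$ are continuous, since the parametrization is a quotient map of compact spaces. The map $H_0$ is the identity and $H_1$ is constant, so $\Delta_v$ is contractible. For small $\lambda>0$, the identity is homotopic, with uniformly small tracks, to the map $H_\lambda=\iota\circ h_\lambda$, which factors through the polyhedron $X_v$. By Hanner's theorem \cite{Han}, a compact metric space with this property is an ANR. Finally, the fibres of $h_\lambda$ become uniformly small as $\lambda\to0$, so $\dim\Delta_v\le\dim X_v$ \cite[Section~1.10]{Eng}.
\end{proof}

\subsection{$\GL_n(\calo)$ acts on a product of compactifications}

Put $\Delta=\prod_{v\in S}\Delta_v$ and $K=\prod_{v\in S}K_v$. The space $\Delta$ is a compact Euclidean retract with a $\Gamma$-action. We use the notation $\kappa z_s$ and $\kappa y_s$ place by place. The positions of the zeros of $s$ divide $\Delta$ into finitely many \emph{strata}, one for each choice of types. The strata are $\Gamma$-invariant by Lemma~\ref{lem:points}(2).

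\begin{lemma}\label{lem:stratum}
For each stratum there is an $N$ with the following property. For every compact subset $C$ of the stratum and every finite $T\subset\Gamma$, there is an $\calf$-system on $\Delta$ of order at most $N$ that is $T$-wide at all points of $C$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of split norms of the corresponding types, and take $N$ from Proposition~\ref{prop:thin}. We may assume $1\in T$ and $C\neq\emptyset$. The set $\Omega=\{(\kappa,s)\mid\kappa z_s\in TC\}$ is compact. The map $(\kappa,s)\mapsto\kappa y_s\in Y$ is continuous on $\Omega$, because the zeros of $s$ have fixed positions there. So
\[
L=\{\gamma^{-1}\kappa y_s\mid\gamma\in T,\ (\kappa,s)\in\Omega\}
\]
is compact. Choose in this order: $\alpha$ from Lemma~\ref{lem:contract} for $L$; then $\delta$ and a system $(\tilde U_a)_{a\in E}$ from Proposition~\ref{prop:thin}; then $\theta$ from Lemma~\ref{lem:contract} for $\delta$. Define compact sets $C_a$ and open sets $U_a$ by
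\begin{align*}
C_a&=\{\kappa z_s\mid(\kappa,s)\in\Omega,\ \Phi_\theta\kappa y_s\notin\tilde U_a\},\\
U_a&=\{z\in\Delta\mid\dist(z,TC)<\dist(z,C_a)\}.
\end{align*}

\emph{Order.} Given $z\in\Delta$, let $\kappa z_s$ be a nearest point of $TC$. If $z\in U_a$, then $\kappa z_s\notin C_a$, and so $\Phi_\theta\kappa y_s\in\tilde U_a$. This happens for at most $N$ indices $a$.

\emph{Width.} Let $z=\kappa z_s\in C$ and $y=\kappa y_s$. The point $\Phi_\theta y$ is unimodular, so $B_{\alpha,\delta}(\Phi_\theta y)\subset\tilde U_a$ for some $a$. Let $\gamma\in T$, and take any representation $\gamma z=\kappa'z_{s'}$. Then $y'=\gamma^{-1}\kappa'y_{s'}$ lies in $L$, and $\gr(y')=\gr(z)=\gr(y)$ by Lemma~\ref{lem:points}(2). Lemma~\ref{lem:contract} gives $\Phi_\theta y'\in\tilde U_a$, that is, $\Phi_\theta\kappa'y_{s'}\in\tilde U_{\gamma a}$. Hence $\gamma z\in TC\setminus C_{\gamma a}\subset U_{\gamma a}$.
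\end{proof}

\begin{proposition}\label{prop:wide}
There is an $N$ such that for every finite $T\subset\Gamma$ there is a $T$-wide $\calf$-system on $\Delta$ of order at most $N$.
\end{proposition}

\begin{proof}
List the strata by decreasing number of zeros of $s$. Since $s$ is continuous, the union of the first $m$ strata is closed for every $m$. Suppose we have a system that is $T$-wide on the first $m-1$ strata. The points of the first $m$ strata at which it is not $T$-wide form a compact subset of the $m$-th stratum. Add the system that Lemma~\ref{lem:stratum} gives for this subset. Starting from the empty system, we end with a $T$-wide one. Its order is at most the sum of the constants of the strata, which does not depend on $T$.
\end{proof}

\section{Reducing the family}

\begin{proposition}\label{prop:GLnO}
For $\calo$ as in Convention~\ref{conv} and all $n\geq 1$, the group $\GL_n(\calo)$ lies in $\FJ$.
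\end{proposition}

\begin{proof}
We use induction on $n$. By Propositions~\ref{prop:axiom}, \ref{prop:ER} and~\ref{prop:wide}, it suffices to show $\calf\subset\FJ$. Virtually solvable groups lie in $\FJ$ by Theorem~\ref{thm:inherit}(1) and~(2). For $n=1$ there is nothing more to check.

Let $W\subset Q^n$ have dimension $m$ with $0<m<n$. Then $W\cap\calo^n$ is a direct summand of $\calo^n$. So the stabilizer of $W$ maps to $\GL_m(\calo)\times\GL_{n-m}(\calo)$ with abelian kernel. The target lies in $\FJ$ by induction, and the preimages of its cyclic subgroups are solvable. By Theorem~\ref{thm:inherit}, the stabilizer and all its subgroups lie in $\FJ$.
\end{proof}

\begin{theorem}[R\"uping]\label{thm:main}
For every $n$ and every finite field $F$, the groups $\GL_n(\IQ)$ and $\GL_n(F(t))$ satisfy the $K$- and $L$-theoretic Farrell--Jones conjecture with coefficients in additive categories and with finite wreath products.
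\end{theorem}

\begin{proof}
The group $\GL_n(Q)$ is the directed union of the groups $\GL_n(\calo)$ as $S$ grows. Apply Proposition~\ref{prop:GLnO} and Theorem~\ref{thm:inherit}(2).
\end{proof}

\section{Extensions}

\begin{corollary}
Every group with a subgroup of finite index that is linear over a global field lies in $\FJ$. In particular, all $S$-arithmetic groups lie in $\FJ$.
\end{corollary}

\begin{proof}
A global field $Q'$ has finite degree $m$ over $Q=\IQ$ or over some $Q=F(t)$. A choice of basis embeds $\GL_n(Q')$ in $\GL_{nm}(Q)$. Apply Theorem~\ref{thm:main} and Theorem~\ref{thm:inherit}(2).
\end{proof}

\end{document}
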